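# On-Line Learning of Arbitrary Unlearnable Rules within an Optimal Factor

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider on-line learning by a simple perceptron when the $N$ inputs are Gaussian and the rule is arbitrary. A modulated Hebbian algorithm, which uses no information about the teacher, is proved to reach a generalization error of at most $C\epsilon_{\rm opt}+O(\alpha^{-1/2})$ from $\alpha N$ examples. Here $\epsilon_{\rm opt}$ is the best possible error and $C=1/[4H(\sqrt{2\log2})]\simeq2.09$, with $H$ the Gaussian tail probability. The factor $C$ cannot be lowered by a wide class of on-line rules, nor by efficient statistical query algorithms with the accuracy of $o(N^{3/2})$ examples. The worst rule is the non-monotonic perceptron at its critical width. For every other width, the best possible error itself is reached without knowledge of the width.

## I. INTRODUCTION

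In on-line learning each example is used once and then discarded. The method needs little memory, and its dynamics can often be solved exactly. Most exact results, however, assume a definite teacher. A real student usually faces a rule which it cannot reproduce and whose form it does not know. It is then natural to ask how close it can come to the best possible generalization error $\epsilon_{\rm opt}$.

Inoue and Nishimori [1] examined this question for a teacher with the reversed-wedge transfer function $T_a(v)={\rm sign}[v(a-v)(a+v)]$. They found that the AdaTron algorithm with an optimized learning rate approaches $\epsilon_{\rm opt}$ as $\alpha^{-1/2}$ when $a>a_{\rm c2}\simeq0.80$, where $\alpha$ is the number of examples per input node. Their work with Kabashima [2,3] treats the smaller widths by means of queries, or of a weight decay tuned to $a$. These results concern one family of teachers.

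Arbitrary rules have been studied under the name of agnostic learning. Awasthi, Balcan and Long [4] showed that an error of order $\epsilon_{\rm opt}$ can be reached in polynomial time by concentrating on examples near the student's decision boundary. The result was extended to perceptrons with a threshold [5], to on-line algorithms [6–8] and to wider classes of inputs [9]. The closest work to ours is that of Diakonikolas, Kontonis, Tzamos and Zarifis [8], who treat Gaussian inputs and general thresholds by on-line gradient descent with nearly linearly many examples. In these results the factor multiplying $\epsilon_{\rm opt}$ is an unspecified universal constant. Factors close to one are attainable [10–12], but with a power of $N$ examples whose exponent grows as the factor decreases. To our knowledge, the best factor attainable at finite $\alpha$ has not been determined.

In this paper we show that this factor is

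$$
C=\frac1{4H(a_{\rm c1})}\simeq2.0918,\qquad a_{\rm c1}=\sqrt{2\log2}. \tag{1}
$$

We construct an on-line algorithm which achieves it for every rule. The reversed wedge of width $a_{\rm c1}$ shows that no smaller factor is possible for the classes of algorithms specified in Sec. VI. The teacher of Ref. [1] is thus the worst case among all rules.

Several ingredients come from earlier work. Optimization of a modulation function is due to Kinouchi and Caticha [13], who carried it out for a known type of teacher. A gradually narrowing window, followed by a test of the candidates, is used in Refs. [4,6,8]. The role of $L_1$ approximation by polynomials was established in Refs. [14,15], and weights inversely proportional to the margin appear in Ref. [16]. The new element is a sharp inequality, proved in Sec. IV, which fixes the modulation function and the constant (1).

Section II defines the model. In Sec. III we analyze the dynamics for any modulation function which satisfies the inequality, and in Sec. IV we construct such functions. Section V assembles the parameter-free algorithm. Section VI gives the lower bounds, and Sec. VII summarizes the results and lists what remains open.

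## II. THE MODEL SYSTEM

The input $\mathbf x$ has $N$ independent standard Gaussian components. The label $y=\pm1$ is drawn from an arbitrary conditional distribution $P(y|\mathbf x)$, which we call the rule. The student receives $p=\alpha N$ independent examples. Brackets $\langle\cdots\rangle$ denote the average over a fresh example.

A perceptron with unit weight vector $\mathbf J$ and threshold $b$ has the generalization error

$$
\epsilon_{\rm g}(\mathbf J,b)=\tfrac12\left[1-\langle y\,{\rm sign}(\mathbf J\cdot\mathbf x+b)\rangle\right]. \tag{2}
$$

We treat two cases. *With a threshold*, $b$ ranges over $[-\infty,\infty]$. *Without a threshold*, as in Ref. [1], $b=0$. In each case $\epsilon_{\rm opt}$ is the minimum of Eq. (2) over the class to which the student belongs, and $(\mathbf J^*,b^*)$ is a minimizer.

We write $\phi$ for the standard Gaussian density and set

$$
H(s)=\int_s^\infty\phi(\xi)\,d\xi,\qquad G(s)=\int_s^\infty H(\xi)\,d\xi=\phi(s)-sH(s).
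$$

Both functions are log-concave, being tail integrals of log-concave functions. Hence $G(s)/H(s)$, $H(\beta s)/H(s)$ and $G(\beta s)/G(s)$ decrease on $s>0$ for any $\beta>1$.

If $\mathbf J$ and $\mathbf J'$ form an angle $\psi$, then

$$
|\epsilon_{\rm g}(\mathbf J,b)-\epsilon_{\rm g}(\mathbf J',b')|\le\frac\psi\pi+|H(b)-H(b')|. \tag{3}
$$

Indeed, as $\mathbf J$ rotates, $\mathbf J\cdot\mathbf x$ traces a sinusoid of uniformly random phase, which crosses a given level at most twice per period. The second term is the probability that the change of threshold alters the output.

For the non-monotonic teacher, $y=T_a(v)$ with $v=\mathbf J^0\cdot\mathbf x$ and $|\mathbf J^0|=1$. The error of a student without a threshold is a function $E(R)$ of the overlap $R=\mathbf J\cdot\mathbf J^0$. We recall from Refs. [1,2] that its minimum is $E(1)=2H(a)$ for $a>a_{\rm c2}$, and lies at $R_*=-\sqrt{1-a^2/(2\log2)}$ for $a<a_{\rm c2}$. Direct integration gives

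$$
\langle yv\rangle=\sqrt{2/\pi}\,(1-2\Delta),\qquad\Delta=e^{-a^2/2}, \tag{4}
$$

which vanishes only at $a=a_{\rm c1}$.

## III. LEARNING DYNAMICS

A single run is specified by a finite threshold $b$, an initial unit vector $\mathbf J_1$ and an accuracy $0<\delta\le0.1$. The examples are divided into stages of $N$ examples each. In stage $k$ the student acts as if its angle to the best perceptron were

$$
\vartheta_k=\frac\pi2-(k-1)\frac{g\delta}2,\qquad g=\frac\delta{108}. \tag{5}
$$

The last stage $n$ is the first one with $\vartheta_n\le2\delta$. Thus $n\le340/\delta^2$, and $\sin\vartheta_k\ge\delta$ for $k<n$.

For each example the student computes

$$
u=\mathbf J_k\cdot\mathbf x,\qquad s=\frac{u\cos\vartheta_k+b}{\sin\vartheta_k},
$$

adds one term to a running sum, and discards the example. The weight vector is updated at the end of the stage:

$$
\hat{\mathbf D}=\frac1N\sum y\,\lambda(s)(\mathbf x-u\mathbf J_k),\qquad
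\mathbf J_{k+1}=\frac{\mathbf J_k+g\hat{\mathbf D}}{|\mathbf J_k+g\hat{\mathbf D}|}. \tag{6}
$$

The modulation function $\lambda(s)$ is accompanied by a soft output $h(s)\in[-1,1]$. We call the pair *admissible* if $0\le\lambda(s)\le\min(1.8,\,1.2/|s|)$ and, for every $s$,

$$
\left\langle\,\left|C\,{\rm sign}(z+s)-h(s)-\lambda(s)z\right|\,\right\rangle_z\le C-1, \tag{7}
$$

where $z$ is a standard Gaussian variable. In this section we assume an admissible pair. The error of the soft output in stage $k$ is $\epsilon_k=[1-\langle yh(s)\rangle]/2$.

### A. Average drift

Fix a stage $k<n$ and write $\mathbf J$ and $\vartheta$ for $\mathbf J_k$ and $\vartheta_k$. Let $\mathbf D$ be the mean of $\hat{\mathbf D}$, given the earlier stages. For a unit vector $\mathbf e\perp\mathbf J$, put

$$
z=\mathbf e\cdot\mathbf x,\qquad\mathbf J'=\mathbf J\cos\vartheta+\mathbf e\sin\vartheta .
$$

Then $z$ is independent of $s$, and the perceptron $(\mathbf J',b)$ has the output ${\rm sign}(z+s)$. Since $|y|=1$, Eq. (7) implies

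$$
\left\langle y\left[C\,{\rm sign}(z+s)-h(s)-\lambda(s)z\right]\right\rangle\le C-1 .
$$

The left-hand side equals $C[1-2\epsilon_{\rm g}(\mathbf J',b)]-(1-2\epsilon_k)-\mathbf e\cdot\mathbf D$. Therefore, for every rule,

$$
\mathbf e\cdot\mathbf D\ge2\left[\epsilon_k-C\epsilon_{\rm g}(\mathbf J',b)\right]. \tag{8}
$$

The student drifts toward $\mathbf J'$ whenever its own error exceeds that of $\mathbf J'$ by more than the factor $C$.

We shall also need

$$
\langle\lambda(s)^2\rangle\le5\sin\vartheta. \tag{9}
$$

For $\vartheta\ge\pi/4$ this follows from $\lambda\le1.8$. For $\vartheta<\pi/4$ the density of $s$ is at most $\tan\vartheta/\sqrt{2\pi}\le\sin\vartheta/\sqrt\pi$, while $\int\lambda^2ds\le8.64$.

### B. Evolution of the angle

Suppose that $\mathbf J_1\cdot\mathbf J^*\ge0$, and let $\eta=\epsilon_{\rm g}(\mathbf J^*,b)$. In stage $k$ we choose $\mathbf e$ so that $\mathbf J^*=\mathbf J_k\cos\theta_k+\mathbf e\sin\theta_k$ with $0\le\theta_k\le\pi$. Consider three conditions:

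1. $|\mathbf e\cdot(\hat{\mathbf D}-\mathbf D)|\le\delta$.
2. $N^{-1}\sum\lambda(s)^2\le\langle\lambda^2\rangle+\delta$.
3. The $N\times N$ matrix of inputs of the stage has operator norm at most $3\sqrt N$.

Given the earlier stages, the first two concern averages of $N$ independent variables, bounded by $1.8|z|$ and by $1.8^2$. By Hoeffding's inequality each fails with probability at most $2e^{-c\delta^2N}$. The third fails with probability at most $e^{-N/2}$ [17]. We assume that all three hold in every stage $k<n$. Conditions 2 and 3, together with Eq. (9), give

$$
|\hat{\mathbf D}|^2\le\frac9N\sum\lambda(s)^2\le54\sin\vartheta_k. \tag{10}
$$

Suppose now that $\epsilon_k>C\eta+\delta$ for all $k<n$. We show by induction that $\theta_k\le\vartheta_k$. This holds for $k=1$. Assume it for some $k<n$ and drop the index.

The vectors $\mathbf J'$ and $\mathbf J^*$ form the angle $\vartheta-\theta$, so Eq. (3) gives $\epsilon_{\rm g}(\mathbf J',b)\le\eta+(\vartheta-\theta)/\pi$. From Eq. (8), condition 1 and $C<\pi$ we obtain

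$$
\mathbf e\cdot\hat{\mathbf D}\ge\delta-2(\vartheta-\theta).
$$

Concavity of the sine gives $\cos\theta-\cos\vartheta\ge(\vartheta-\theta)(\sin\theta+\sin\vartheta)/2$. We also have $\sin\theta\ge\sin\vartheta-(\vartheta-\theta)$. Hence

$$
\begin{aligned}
\mathbf J^*\cdot(\mathbf J+g\hat{\mathbf D})&=\cos\theta+g\sin\theta\;\mathbf e\cdot\hat{\mathbf D}\\
&\ge\cos\vartheta+g\delta\sin\vartheta+(\vartheta-\theta)\left[\left(\tfrac12-2g\right)\sin\theta+\tfrac12\sin\vartheta-g\delta\right].
\end{aligned}
$$

The square bracket is non-negative, and $\cos\vartheta+g\delta\sin\vartheta$ lies between 0 and 2. Since $\hat{\mathbf D}\perp\mathbf J$, normalization multiplies the overlap by $(1+g^2|\hat{\mathbf D}|^2)^{-1/2}\ge1-g^2|\hat{\mathbf D}|^2/2$. With Eq. (10) we find

$$
\cos\theta_{k+1}\ge\cos\vartheta+(g\delta-54g^2)\sin\vartheta
=\cos\vartheta+\frac{g\delta}2\sin\vartheta\ge\cos\vartheta_{k+1},
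$$

where the last step uses concavity of the cosine. This completes the induction, and in particular $\theta_n\le2\delta$.

We conclude from Eq. (3) that at least one of the following holds:

$$
\epsilon_k\le C\eta+\delta\ \text{ for some }k<n,\qquad\text{or}\qquad
\epsilon_{\rm g}(\mathbf J_n,b)\le\eta+\delta. \tag{11}
$$

## IV. OPTIMIZATION OF THE MODULATION FUNCTION

We next construct admissible pairs whose soft output the student is able to realize. We take $h$ odd and $\lambda$ even, so it suffices to check Eq. (7) for $s\ge0$. Let

$$
t=a_{\rm c1},\qquad\lambda_0=C/t\simeq1.7766,\qquad m(s)=\langle|z+s|\rangle_z=|s|+2G(|s|).
$$

If $h=s\lambda$, the left-hand side of Eq. (7) is $\langle|C-\lambda|z+s||\rangle_z$. Using $|C-\xi|=C-\xi+2\max(\xi-C,0)$ and writing $\tau=C/\lambda$, we see that Eq. (7) is then equivalent to

$$
Q(s,\tau)\equiv m(s)-\frac\tau C-2G(\tau-s)-2G(\tau+s)\ge0. \tag{12}
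$$

The relations $2\phi(t)=\phi(0)$ and $4H(t)=1/C$ give

$$
Q(0,t)=0,\qquad\partial_\tau Q(0,t)=0. \tag{13}
$$

As $Q$ is concave in $\tau$, no smaller constant could satisfy Eq. (12) at $s=0$.

### A. Student with a threshold

We choose

$$
\lambda(s)=\min\left\{\frac{\gamma}{m(s)},\frac1{|s|}\right\},\qquad h(s)=s\lambda(s),\qquad\gamma=\lambda_0m(0)\simeq1.4175. \tag{14}
$$

The size condition on $\lambda$ is clear. The ratio $m(s)/s$ decreases from $\infty$ to 1, so there is a unique $s_1>0$ with $m(s_1)=\gamma s_1$. The function $h$ is continuous and non-decreasing, and equals 1 for $s\ge s_1$.

At $s=0$, Eq. (7) holds with equality by Eq. (13). For $0<s\le s_1$ we have $\lambda|z+s|=\lambda_0Y$, where $Y=|z+s|/\nu$ and $\nu=m(s)/m(0)>1$. The variables $Y$ and $|z|$ have the same mean. Their densities on $\xi>0$ satisfy

$$
\log\frac{f_Y(\xi)}{f_{|z|}(\xi)}={\rm const}-\frac{(\nu^2-1)\xi^2}2+\log\cosh(\nu s\xi).
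$$

The derivative of this expression is $\xi[\nu s\tanh(\nu s\xi)/\xi-(\nu^2-1)]$. The bracket is decreasing and eventually negative. Hence $f_Y>f_{|z|}$ precisely on a bounded interval with end points $\xi_1<\xi_2$.

We now use the crossing argument of Karlin and Novikoff [18]. Let $\Psi(\xi)=|C-\lambda_0\xi|$, and let $\ell$ be the affine function which agrees with $\Psi$ at $\xi_1$ and $\xi_2$. By convexity, $\Psi-\ell$ is non-positive inside the interval and non-negative outside. Thus $(\Psi-\ell)(f_Y-f_{|z|})\le0$ everywhere. The integral of $\ell\,(f_Y-f_{|z|})$ vanishes because the means agree. It follows that

$$
\langle\Psi(Y)\rangle\le\langle\Psi(|z|)\rangle=C-1,
$$

which is Eq. (7).

For $s\ge s_1$ we have $\tau=Cs$, and Eq. (12) reads

$$
\frac{G((C-1)s)}{G(s)}+\frac{G((C+1)s)}{G(s)}\le1 .
$$

We have just proved this at $s=s_1$, and both ratios decrease because $C>2$. The pair (14) is therefore admissible.

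Finally, $h(s)=\frac12\int{\rm sign}(s-\xi)\,dh(\xi)$ is an average of outputs of perceptrons which share the weight vector $\mathbf J_k$ and differ only in their thresholds. Consequently

$$
\min_{b'}\epsilon_{\rm g}(\mathbf J_k,b')\le\epsilon_k. \tag{15}
$$

### B. Student without a threshold

This student can soften its output by adding a random vector to its weights, which produces an error function on average. We therefore take

$$
\tilde h(s)=1-2H(\kappa s),\qquad
\tilde\lambda(s)=\begin{cases}\tilde h(s)/s,&|s|\le0.85,\\[2pt] [C-|\tilde h(s)|]/|s|,&|s|>0.85,\end{cases} \tag{16}
$$

with $\kappa=\lambda_0\sqrt{\pi/2}\simeq2.2266$, so that $\tilde\lambda(0)=\lambda_0$. Since $\tilde h(0.85)>0.94$, the size condition holds. The decimal values below can be checked from a table of $H$.

*The range $0<s\le0.85$.* Put $w=s^2\le w_0=0.7225$. We know that $Q(s,C/\lambda(s))\ge0$ for the function (14), and $Q$ is concave in $\tau$. It is thus enough to prove

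$$
\frac C{t+w}\le\tilde\lambda(s)\le\lambda(s),\qquad Q(s,t+w)\ge0. \tag{17}
$$

For the upper bound on $\tilde\lambda$, note that $m''=2\phi\le m(0)$, so $m(s)\le m(0)(1+w/2)$. If $w\le1/2$, then

$$
\frac{\tilde\lambda}{\lambda_0}=\int_0^1e^{-\kappa^2w\xi^2/2}d\xi\le1-\frac{\kappa^2w}6+\frac{\kappa^4w^2}{40}\le1-\frac w2\le\frac{m(0)}{m(s)} .
$$

At $w=1/2$ we have $\lambda_0s>1+w/2$, so $\lambda=1/s$ for all $w\ge1/2$. Since $\tilde\lambda\le1/s$ throughout this range, the upper bound follows.

For the lower bound we compare the derivatives of $\tilde h(s)$ and $Cs/(t+s^2)$, both of which vanish at $s=0$. With $\xi=w/t<0.62$, these derivatives are $\lambda_0e^{-t\kappa^2\xi/2}$ and $\lambda_0(1-\xi)/(1+\xi)^2$. The first is the larger, because $t\kappa^2/2<2.92$ and

$$
2\log(1+\xi)-\log(1-\xi)\ge\xi\left(3-\frac\xi2+\xi^2-\frac{\xi^3}4\right)\ge2.92\,\xi .
$$

To prove the last part of Eq. (17), let $\tau=t+w$ and $f(w)=e^{-tw-w^2/2}=2e^{-\tau^2/2}$. We have

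$$
\partial_s^2Q=2\phi(s)\left[1-2e^{-\tau^2/2}\cosh\tau s\right],\qquad\partial_\tau^2Q(0,\tau)=-4\phi(\tau).
$$

We apply Taylor's formula first in $s$ at fixed $\tau$, and then in $\tau$ at $s=0$. By Eq. (13) and the evenness of $Q$ in $s$,

$$
\frac{Q(s,t+w)}{2\phi(0)w^2}=\frac1w\int_0^1(1-\xi)e^{-w\xi^2/2}\left[1-f(w)\cosh(\tau s\xi)\right]d\xi-I(w),
$$

where

$$
I(w)=\int_0^1(1-\xi)f(w\xi)\,d\xi=\frac{G(t+w)-G(t)+wH(t)}{w^2\phi(t)} .
$$

The inequality $\cosh X-1\le\frac12X^2e^{X^2/12}$ and $\tau^2<6$ imply $e^{-w\xi^2/2}[\cosh(\tau s\xi)-1]\le\tau^2w\xi^2/2$. Moreover $\tau^2f(w)\le4/e$. We thus obtain

$$
\frac{Q(s,t+w)}{2\phi(0)w^2}\ge\frac{1-f(w)}w\left(\frac12-\frac w{24}\right)-\frac1{6e}-I(w). \tag{18}
$$

Since $f''=(\tau^2-1)f>0$, the function $I$ is convex. From $I(0)=1/2$ and $I(w_0)<0.372$ we get $I(w)\le\frac12-0.177w$.

Next let $\Lambda(w)=1-f(w)-tw+0.345w^2$, which satisfies $\Lambda(0)=\Lambda'(0)=0$. The function $f''$ starts below 0.39, rises until $\tau=\sqrt3$, and then falls to $f''(w_0)>0.85$. Hence $\Lambda''=0.69-f''$ changes sign once, from positive to negative, and the minimum of $\Lambda$ on $[0,w_0]$ lies at an end point. From $f(w_0)<0.3291$ we have $\Lambda(w_0)>0$. Thus $[1-f(w)]/w\ge t-0.345w$.

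With these two bounds, the right-hand side of Eq. (18) is at least $0.027-0.045w+0.014w^2$. This is positive for $w\le w_0$, and Eq. (17) is proved.

*The range $s>0.85$.* Write $\sigma={\rm sign}(z+s)$ and $P=\tilde h+\tilde\lambda z$. Then

$$
|C\sigma-P|\le C-\sigma P+2\max(|P|-C,0).
$$

Averaging over $z$, we see that Eq. (7) follows from

$$
1-\tilde h\,[1-2H(s)]\le2\tilde\lambda\left[\phi(s)-G\!\left(\frac{C-\tilde h}{\tilde\lambda}\right)-G\!\left(\frac{C+\tilde h}{\tilde\lambda}\right)\right].
$$

With Eq. (16) and $\rho=(C+\tilde h)/(C-\tilde h)$, this condition becomes

$$
\frac{H(\kappa s)}{H(s)}\,[1-4H(s)]+(C-\tilde h)\frac{G(\rho s)}{sH(s)}\le C-2. \tag{19}
$$

By Sec. II, the ratios $H(\kappa s)/H(s)$ and $G(\rho s)/[sH(s)]$ decrease with $s$ at fixed $\rho$. The second also decreases with $\rho$. Evaluating them at the left end of each of two intervals gives the following bounds.

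| Interval | $\tilde h$ | $\rho$ | $H(\kappa s)/H(s)$ | $1-4H(s)$ | Second term | Total |
|---|---|---|---|---|---|---|
| $[0.85,1]$ | $\ge0.94$ | $\ge2.63$ | $\le0.148$ | $\le0.366$ | $\le0.031$ | $\le0.086$ |
| $[1,\infty)$ | $\ge0.97$ | $\ge2.72$ | $\le0.082$ | $\le1$ | $\le0.008$ | $\le0.090$ |

Since $C-2>0.091$, Eq. (19) holds. The pair (16) is therefore admissible.

To realize $\tilde h$ in a run with $b=0$, the student draws a uniformly random unit vector $\mathbf r\perp\mathbf J_k$ and forms the unit vector $\tilde{\mathbf J}_k\propto\kappa\cot\vartheta_k\,\mathbf J_k+\mathbf r$. Its output is ${\rm sign}(\kappa s+\mathbf r\cdot\mathbf x)$.

For fixed $\mathbf x$, the distribution of $\mathbf r\cdot\mathbf x$ tends to the standard Gaussian whenever $|\mathbf x-u\mathbf J_k|^2/N\to1$. The mean of $\epsilon_{\rm g}(\tilde{\mathbf J}_k,0)$ over $\mathbf r$ is thus $\epsilon_k+o(1)$, uniformly in the rule and the stage. By Eq. (3) this error is a Lipschitz function of $\mathbf r$, so it concentrates on the sphere [17]. For $N\ge N_0(\delta)$ we obtain

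$$
\epsilon_{\rm g}(\tilde{\mathbf J}_k,0)\le\epsilon_k+2\delta, \tag{20}
$$

except with probability $2e^{-c\delta^2N}$.

## V. PARAMETER-FREE LEARNING

The student does not know $b^*$, the sign of $\mathbf J_1\cdot\mathbf J^*$, or the stage at which Eq. (11) is fulfilled. We remove this dependence by testing candidates on the incoming examples and retaining the best one, as in the pocket algorithm [19].

### A. Arbitrary rule

*With a threshold*, let $M=\lceil1/\delta\rceil$ and let $B$ consist of the solutions of $H(b)=j/M$ for $j=1,\dots,M-1$. By Eq. (3), any threshold can be replaced by an element of $B$ at a cost of at most $\delta$. We carry out runs with the pair (14), in parallel on the same examples, for every $b\in B$ and both initial vectors $\pm\mathbf J_1$. The candidates of stage $k$ are the perceptrons $(\mathbf J_k,b')$ with $b'\in B$.

One of the runs has a non-negative initial overlap with $\mathbf J^*$ and $\eta\le\epsilon_{\rm opt}+\delta$. By Eqs. (11) and (15), one of its candidates has an error of at most $C\epsilon_{\rm opt}+(C+2)\delta$.

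*Without a threshold*, we carry out only the two runs with $b=0$ and the pair (16). The candidates are $\mathbf J_k$ and $\tilde{\mathbf J}_k$. By Eqs. (11) and (20), one of them has an error of at most $C\epsilon_{\rm opt}+3\delta$.

In both cases the mistakes of each candidate are counted on the $N$ examples of its stage, which are independent of the candidate. The one with the fewest mistakes is retained. There are $O(\delta^{-4})$ candidates, so Hoeffding's inequality shows that all the measured errors are accurate to $\delta$, except with probability $O(\delta^{-4}e^{-2\delta^2N})$. The selection then costs at most $2\delta$. Adding the failure probabilities, we arrive at the main result.

*Let $0<\delta\le0.1$ and $N\ge N_0(\delta)$. For every rule, with or without a threshold, the algorithm uses $p\le340N/\delta^2$ examples and returns a perceptron with*

$$
\epsilon_{\rm g}\le C\epsilon_{\rm opt}+7\delta, \tag{21}
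$$

*except with probability $c_1\delta^{-4}e^{-c_2\delta^2N}$, where $c_1$ and $c_2$ are positive absolute constants.*

Choosing $\delta=\sqrt{340/\alpha}$ gives $\epsilon_{\rm g}\le C\epsilon_{\rm opt}+130/\sqrt\alpha$ for large $\alpha$. The memory and the work per example are $O(N)$ without a threshold and $O(N/\delta)$ with one.

### B. Non-monotonic teacher

For the teacher of Ref. [1] with $a\ne a_{\rm c1}$, the same testing removes the factor $C$ altogether. This is an elementary supplement to the Hebbian analysis of Ref. [2].

The Hebbian vector $p^{-1}\sum y\mathbf x$ has a component along $\mathbf J^0$ which tends to $\langle yv\rangle$ as $N\to\infty$. Its orthogonal component is Gaussian, with squared length tending to $1/\alpha$. The absolute value of its overlap therefore tends to

$$
R_{\rm H}=\left[1+\frac1{\alpha\langle yv\rangle^2}\right]^{-1/2}.
$$

Let $\mathbf J_{\rm H}$ be its direction and $\mathbf r$ a random unit vector orthogonal to it. We test the vectors $\mathbf J_{\rm H}\cos\psi+\mathbf r\sin\psi$ for $\lceil N^{1/4}\rceil$ equally spaced angles in $[0,\pi]$, using $\lceil N^{3/4}\rceil$ further examples. Their overlaps become dense in $[-R_{\rm H},R_{\rm H}]$, and all their measured errors become exact. Hence $\epsilon_{\rm g}\to\min_{|R|\le R_{\rm H}}E(R)$ in probability.

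For $a\ge a_{\rm c2}$, Eqs. (3) and (4) bound this limit by $2H(a)+1/(\sqrt{2\pi\alpha}\,|1-2\Delta|)$. For $0<a<a_{\rm c2}$, the range left open in Ref. [1], it equals the best possible value $E(R_*)$ exactly as soon as $R_{\rm H}\ge|R_*|$, that is, for

$$
\alpha\ge\frac{\pi(2\log2-a^2)}{2a^2(1-2\Delta)^2}. \tag{22}
$$

Neither queries nor the value of $a$ are used. Entering the perceptron of Sec. V A in the same test gives a single algorithm with both guarantees.

## VI. LIMITS OF ON-LINE LEARNING

We now show that $C$ cannot be replaced by a smaller constant. Suppose that $y$ depends on the input only through $v=\mathbf J^0\cdot\mathbf x$, that $\langle yv\rangle=0$, and that $\mathbf J^0$ is uniformly random.

### A. On-line rules

Let the student keep $K$ vectors $\mathbf A_1,\dots,\mathbf A_K$. Initially they are independent of $\mathbf J^0$ and have length at most $L$. After each example they are updated by

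$$
\mathbf A_j\to\mathbf A_j+\frac1NF_j(y,\mathbf u)\,\mathbf x,\qquad\mathbf u=(\mathbf A_1\cdot\mathbf x,\dots,\mathbf A_K\cdot\mathbf x). \tag{23}
$$

The function $\mathbf F=(F_1,\dots,F_K)$ may be chosen anew before each example, in any way that depends on the past. We require only that $|\mathbf F(y,\mathbf 0)|\le L$ and that $\mathbf F$ be $L$-Lipschitz in $\mathbf u$. The final perceptron has an arbitrary threshold and a unit weight vector $\sum_jc_j\mathbf A_j$ with $|\mathbf c|\le L$. The numbers $K$, $L$ and $\alpha$ are arbitrary but fixed as $N\to\infty$.

This class contains the Hebbian rule. It contains the AdaTron rule as long as the learning rate is bounded and the length of the weight vector stays away from zero. Outside an event of vanishing probability it also contains our algorithm with the pair (14), the vectors $\mathbf A_j$ being $\mathbf J_1$ and the running sums of $y\lambda(s)\mathbf x/N$.

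Let $q_j=\mathbf A_j\cdot\mathbf J^0$ and $W=1+\sum_j|\mathbf A_j|^2$. We can write $\mathbf u=\mathbf qv+\boldsymbol\xi$, where $\boldsymbol\xi$ is independent of $v$ and $y$. Since $y$ is binary, $\mathbf F(y,\boldsymbol\xi)=\mathbf F_0(\boldsymbol\xi)+y\mathbf F_1(\boldsymbol\xi)$. The relations $\langle v\rangle=\langle yv\rangle=0$ then give $\langle\mathbf F(y,\boldsymbol\xi)v\rangle=\mathbf 0$, and hence

$$
|\langle\mathbf F(y,\mathbf u)v\rangle|\le L|\mathbf q| .
$$

From $|\mathbf F|\le L(1+|\mathbf u|)$, each of $|\langle\mathbf F\cdot\mathbf u\rangle|$, $\langle|\mathbf F|^2v^2\rangle$ and $\langle|\mathbf F|^2|\mathbf x|^2\rangle/N$ is at most a constant times $W$. One step of Eq. (23) therefore leads to new values which satisfy

$$
\langle W'\rangle\le\left(1+\frac cN\right)W,\qquad
\langle|\mathbf q'|^2\rangle\le\left(1+\frac{2L}N\right)|\mathbf q|^2+\frac{cW}{N^2},
$$

with $c$ depending only on $L$. Initially the mean of $|\mathbf q|^2$ is at most $KL^2/N$. After $\alpha N$ steps the mean of $W$ is still bounded, and that of $|\mathbf q|^2$ is still $O(1/N)$. The final overlap, $|R|\le L|\mathbf q|$, is thus $O(N^{-1/2})$ in mean.

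A perceptron orthogonal to $\mathbf J^0$ has an output independent of $y$. By Eq. (3),

$$
\epsilon_{\rm g}\ge\min\{P(y=1),P(y=-1)\}-\frac{|R|}2. \tag{24}
$$

The reversed wedge of width $a_{\rm c1}$ has $\langle yv\rangle=0$, equally likely labels and $\epsilon_{\rm opt}\le2H(a_{\rm c1})=1/(2C)$. We have therefore proved the following.

*For this teacher, every algorithm of the form (23) has mean error at least $1/2-O(N^{-1/2})$ at every finite $\alpha$, while $C\epsilon_{\rm opt}\le1/2$. No such algorithm satisfies Eq. (21) for all $\delta$ with a factor smaller than $C$.*

Reference [1] reports convergence of the optimized AdaTron algorithm even at $a=a_{\rm c1}$. That calculation is an expansion about $R=1$, and so describes a student which already has a non-vanishing overlap.

With a threshold, the factor $C$ is also nearly optimal for small $\epsilon_{\rm opt}$. Take $y={\rm sign}(d-|v|)$ with $H(d)\le1/4$. Again $\langle yv\rangle=0$. The perceptron ${\rm sign}(v+d)$ has the error $H(d)$, whereas Eq. (24) gives $2H(d)-o(1)$. For any $0<\eta\le1/4$, the worst-case on-line error over rules with $\epsilon_{\rm opt}\le\eta$ thus lies between $2\eta$ and $2.092\eta$ at large $\alpha$.

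### B. Statistical query algorithms

The obstruction at $a_{\rm c1}$ is not peculiar to on-line learning. A statistical query algorithm may ask for the mean $\mu$ of any function of $(\mathbf x,y)$ with values in $[0,1]$. It receives an answer accurate to $\sqrt{\mu(1-\mu)/p}+1/p$, the accuracy afforded by $p$ examples.

Damian, Pillaud-Vivien, Lee and Bruna [20, Theorem 3.2] proved the following for a fixed rule depending only on $v$. Let $k\ge1$ be the lowest degree for which the conditional mean of the Hermite polynomial ${\rm He}_k(v)$, given $y$, is not identically zero. Then an algorithm which makes polynomially many queries and finds a vector of non-vanishing overlap with $\mathbf J^0$ requires $p\ge cN^{k/2}$ for some constant $c>0$.

At $a=a_{\rm c1}$, degree one vanishes by Eq. (4), and degree two vanishes because $T_a$ is odd. For degree three we have $\langle y\,{\rm He}_3(v)\rangle=-2a_{\rm c1}^2\phi(0)\ne0$, so $k=3$. By Eq. (24), an error bounded below $1/2$ requires a non-vanishing overlap. Any improvement of the factor $C$ by such an algorithm therefore requires $p$ of order at least $N^{3/2}$.

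## VII. CONCLUSION

We have determined the worst-case factor by which on-line learning at finite $\alpha$ misses the best possible generalization error of a simple perceptron with Gaussian inputs. A modulated Hebbian algorithm reaches $C\epsilon_{\rm opt}+O(\alpha^{-1/2})$ for every rule, with $C=1/[4H(\sqrt{2\log2})]$, whether or not a threshold is allowed. In particular, every rule with $\epsilon_{\rm opt}<2H(a_{\rm c1})\simeq0.239$ is learned better than by random guessing.

The non-monotonic teacher of width $a_{\rm c1}$ shows that neither the factor nor this error level can be improved, for the on-line rules (23) or for efficient statistical query algorithms with $p=o(N^{3/2})$. At every other width the best possible error is reached without knowledge of $a$, and for $0<a<a_{\rm c2}$ it is reached at the finite value (22) of $\alpha$.

The lower bounds apply only to these two classes of algorithms. With unlimited computation, minimizing the training error gives $\epsilon_{\rm opt}+O(\alpha^{-1/2})$. We have not optimized the additive term in Eq. (21), and for a learnable rule the $\alpha^{-1}$ decay of the AdaTron algorithm is faster. It remains to find the best order of that term, the exact worst-case error as a function of $\epsilon_{\rm opt}$, and the constants which replace $C$ when $N^{3/2}$ or more examples are available.
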